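\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm d}
\newcommand{\Hp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Virtually contact connected sums]
{A short construction of virtually contact connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Starting from the product of a hyperbolic surface and a sphere,
  we reprove the theorem of Wiegand--Zehmisch on non-trivial
  virtually contact connected sums by one elementary argument
  that works in all odd dimensions from three on.
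\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

An energy surface of a magnetic flow can fail to be of contact type
and still have a covering on which the symplectic form is the
differential of a contact form with uniform bounds.
Cieliebak--Frauenfelder--Paternain \cite{cfp10} studied such
virtually contact manifolds by means of Rabinowitz Floer homology.
Later, Bae \cite{bae14} and Bae--Wiegand--Zehmisch \cite{bwz}
used holomorphic discs to find periodic orbits on them.
One of the cases treated in \cite{bwz} is that of a connected sum
with homotopically non-trivial belt sphere.
That this case occurs was shown by
Wiegand--Zehmisch \cite[Theorem 1.1]{wz18}.
Their result is the first part of the following theorem.

\begin{thm}
\label{thm:main}
  Let $n\geq2$. There are closed $(2n-1)$-dimensional manifolds $M$
  with a non-trivial virtually contact structure
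  $\big(\pi\co M'\ra M,\alpha,\omega,g\big)$
  such that $M$ is a connected sum whose belt sphere is non-zero
  in $\pi_{2n-2}M$, and $M'$ is a covering contact connected sum.

  In fact, for every closed oriented surface $\Sigma$
  of genus at least $2$ one can take
  \[
  M=\big(\Sigma\times S^{2n-3}\big)\#\big(\Sigma\times S^{2n-3}\big)\,,
  \]
  with $\omega$ non-exact and the belt sphere of infinite order.
\end{thm}

The proof in \cite{wz18}, which is the only earlier one we know of,
has two cases.
For $n\geq3$ the summands are energy surfaces in twisted cotangent
bundles. This requires Gromov's bounded primitives in negative
curvature, the estimate of \cite[Lemma 5.1]{cfp10},
and the Gysin sequence.
For $n=2$ the summands are found with Thurston's hyperbolisation
of mapping tori, Martinet's theorem, and a perturbation argument.
Both cases use a uniform Poincar\'e lemma to prepare the surgery,
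and a further lemma to see that $\omega$ stays non-exact.

None of this is needed below.
The contact form on the covering $\Hp\times S^{2n-3}$ of our summand
is the sum of a primitive of the hyperbolic area form
and the standard contact form on the sphere.
The primitive is prepared for surgery by pulling back $\rmd x/y$
along a map that collapses a disc in $\Sigma$.
The form $\omega$ is non-exact because $\Sigma$ has positive area,
and the belt sphere is non-trivial because its lifts
do not separate $M'$.
Apart from basic differential topology we use only the ordinary
contact connected sum, which already enters the definition of the
operation named in the theorem.

The covering contact connected sum and the notion of being
somewhere contact are due to Wiegand--Zehmisch \cite{wz18}.
The observation that the area form makes $\Sigma\times S^1$
virtually contact is due to Bae, see \cite[Example 6.3]{bae14}
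and \cite[Remark 3.4]{bae12}.
We extend his example to higher dimensions by the familiar product
of an exact symplectic manifold with a contact manifold.
That bounded primitives persist under pull back and under addition
of exact forms on a closed base goes back to Gromov \cite{gr91}.
Detecting a non-separating sphere by a loop is classical;
for the role of non-separating belt spheres in Reeb dynamics
see Geiges--Zehmisch \cite{gz16}.
What this note adds is the combination of these ideas
into a direct proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A construction via products\label{sec:construction}}

\subsection{Definitions\label{subsec:def}}

We use the terminology of \cite{wz18}.
A {\bf virtually contact structure}
$\big(\pi\co M'\ra M,\alpha,\omega,g\big)$
on a closed manifold $M$ of dimension $2n-1$ consists of
a covering $\pi$, a contact form $\alpha$ on $M'$,
a $2$-form $\omega$ on $M$ with $\pi^*\omega=\rmd\alpha$,
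and a Riemannian metric $g$ on $M$, such that
for some constants $C,c>0$
\[
|\alpha|\leq C
\qquad\text{and}\qquad
|\alpha(v)|>c|v|\quad\text{for all }0\neq v\in\ker\rmd\alpha\,.
\label{eq:gb}\tag{gb}
\]
Norms are taken with respect to $\pi^*g$.
It is automatic that $\omega$ is closed with $1$-dimensional kernel
and, by compactness, that $g$ has bounded geometry.
The structure is {\bf non-trivial} if no contact form on $M$
has differential $\omega$.
It is {\bf somewhere contact} if $\alpha=\pi^*\beta$
over a non-empty open set $U\subset M$,
where $\beta$ is a $1$-form on $U$, necessarily a contact form.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Connected sums\label{subsec:sum}}

We use the {\bf contact connected sum} of Meckert \cite{mec82}
and Weinstein \cite{wein91} in the following form,
cf.\ \cite[Section 6.2]{gei08}.
Write $Z=[1,2]\times S^{2n-2}$.

\begin{quote}
  {\it For $i=1,2$ let $\beta_i$ be a contact form on a
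  $(2n-1)$-manifold $U_i$, and let $q_i\in U_i$.
  There are arbitrarily small closed discs $D_i$ about $q_i$
  and a contact form $\beta$ on the connected sum
  \[
  U_1\#U_2=(U_1\setminus\Int D_1)\cup Z\cup(U_2\setminus\Int D_2)
  \]
  that equals $\beta_i$ on $U_i\setminus\Int D_i$.}
\end{quote}

\noindent
(This is often stated for cooriented contact structures.
Multiplying by a positive function makes the forms agree.)
The {\bf belt sphere} is $S=\{3/2\}\times S^{2n-2}$.

Now let $\big(\pi_i\co M_i'\ra M_i,\alpha_i,\omega_i,g_i\big)$,
$i=1,2$, be virtually contact structures with
$\alpha_i=\pi_i^*\beta_i$ over open sets $U_i\ni q_i$, and let
$b\co\pi_1^{-1}(q_1)\ra\pi_2^{-1}(q_2)$ be a bijection.
Put $K_i=M_i\setminus\Int D_i$ and $K_i'=\pi_i^{-1}(K_i)$.
The boundary of $K_i'$ consists of one copy of $\partial D_i$
for each point of $\pi_i^{-1}(q_i)$.
For each $a\in\pi_1^{-1}(q_1)$ join the copies labelled
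$a$ and $b(a)$ by a copy $Z_a$ of $Z$,
using the lifts of the attaching maps of $Z$.
The maps $\pi_i$ and the identifications $Z_a=Z$ then form a covering
\[
\pi\co M'=K_1'\cup\bigcup_aZ_a\cup K_2'
\lra M=K_1\cup Z\cup K_2=M_1\#M_2\,.
\]
Define
\[
(\alpha,\omega)=
\begin{cases}
(\alpha_i,\omega_i)&\text{over }K_i\,,\\
(\pi^*\beta,\rmd\beta)&\text{over }U_1\#U_2\,.
\end{cases}
\]
The two prescriptions agree over $U_i\setminus\Int D_i$,
so $\alpha$ is a contact form with $\rmd\alpha=\pi^*\omega$.
Let $g$ be a metric on $M$ that equals $g_i$ on $K_i$.
Over $K_i$ the bounds \eqref{eq:gb} hold by assumption.
Over $Z$ they hold because $Z$ is compact and $\beta$ has no zero
on the unit vectors in $\ker\rmd\beta$.
Thus $(\pi,\alpha,\omega,g)$ is a virtually contact structure.
This is the {\bf covering contact connected sum}
of \cite[Section 2.2]{wz18}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Collapsing a disc\label{subsec:collapse}}

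Give $\Sigma$ a hyperbolic metric with area form $\sigma$,
and let $\mu\co\Hp\ra\Sigma$ be the orientation preserving,
locally isometric covering by the upper half-plane $\Hp=\{y>0\}$
with the metric $(\rmd x^2+\rmd y^2)/y^2$.
The $1$-form $\theta_0=\rmd x/y$ satisfies
\[
|\theta_0|=1
\qquad\text{and}\qquad
\rmd\theta_0=\frac{\rmd x\wedge\rmd y}{y^2}=\mu^*\sigma\,.
\]

\begin{lem}
\label{lem:collapse}
  There are an open disc $B\subset\Sigma$,
  a $1$-form $\gamma$ on $\Sigma$,
  and a bounded primitive $\theta$ of $\mu^*\sigma$
  such that $\theta=\mu^*\gamma$ over $B$.
\end{lem}

\begin{proof}
  In a chart $\R^2\subset\Sigma$ choose a smooth function $\chi$
  that is $0$ on the open unit disc $B$ and $1$ outside a compact set.
  The map $w\mapsto\chi(w)w$, extended by the identity,
  is a smooth map $f\co\Sigma\ra\Sigma$ that is constant on $B$.
  It is homotopic to the identity by linear interpolation,
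  so $\sigma=f^*\sigma+\rmd\gamma$ for some $1$-form $\gamma$.
  Choose a lift $\tilde f\co\Hp\ra\Hp$,
  i.e.\ $\mu\circ\tilde f=f\circ\mu$, and set
  \[
  \theta=\tilde f^*\theta_0+\mu^*\gamma\,.
  \]
  Then $\rmd\theta=\mu^*(f^*\sigma+\rmd\gamma)=\mu^*\sigma$.
  As $\mu$ is a local isometry, we have
  $|\tilde f^*\theta_0|\leq\|Tf\|\circ\mu$.
  The right hand side is bounded since $\Sigma$ is compact,
  and it vanishes over $B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The summand\label{subsec:summand}}

Let $\lambda=\sum_{j=1}^{n-1}(x_j\rmd y_j-y_j\rmd x_j)$
be the standard contact form on the unit sphere
$S^{2n-3}\subset\R^{2n-2}$; for $n=2$ it is the angular form on $S^1$.
Its Reeb vector field
$R=\sum_j(x_j\partial_{y_j}-y_j\partial_{x_j})$ has length $1$.
Let $g_N$ be the product metric on $N=\Sigma\times S^{2n-3}$.
Suppressing the projections onto the factors, we set
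\[
\pi_N=\mu\times\id\co\Hp\times S^{2n-3}\lra N\,,\qquad
\alpha_N=\theta+\lambda\,,\qquad
\omega_N=\sigma+\rmd\lambda\,.
\]

\begin{prop}
\label{prop:summand}
  The tuple $(\pi_N,\alpha_N,\omega_N,g_N)$ is a virtually contact
  structure, and $\alpha_N=\pi_N^*(\gamma+\lambda)$
  over $U=B\times S^{2n-3}$.
\end{prop}

\begin{proof}
  We have $\rmd\alpha_N=\pi_N^*\omega_N$, and
  \[
  \alpha_N\wedge(\rmd\alpha_N)^{n-1}=
  (n-1)\,\mu^*\sigma\wedge\lambda\wedge(\rmd\lambda)^{n-2}
  \]
  is a volume form.
  The form $\alpha_N$ is bounded because $\theta$ is.
  The kernel of $\rmd\alpha_N$ is spanned by $R$,
  and $\alpha_N(R)=1=|R|$.
  This gives \eqref{eq:gb}.
  The last claim is immediate from Lemma \ref{lem:collapse}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem \ref{thm:main}\label{subsec:proof}}

Fix $s\in S^{2n-3}$ and a point $q\in U$ outside $\Sigma\times\{s\}$.
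Form the covering contact connected sum of two copies of the
structure in Proposition \ref{prop:summand},
with $q_1=q_2=q$ and $b=\id$,
and with discs $D_i$ disjoint from $\Sigma\times\{s\}$.
This is a virtually contact structure
$\big(\pi\co M'\ra M,\alpha,\omega,g\big)$ on $M=N\#N$.

The closed surface $\Sigma\times\{s\}$ lies in $K_1\subset M$, and
\[
\int_{\Sigma\times\{s\}}\omega=\int_{\Sigma}\sigma>0\,.
\]
By Stokes' theorem $\omega$ is not exact,
so the structure is non-trivial.

It remains to consider the belt sphere $S$.
Each $K_i'$ is connected, because a path in $\Hp\times S^{2n-3}$
meets only finitely many of the removed discs
and can be diverted along their boundary spheres.
Choose two different points $a,a'$ in the infinite fibre
$\pi_N^{-1}(q)$.
There is a loop in $M'$ that runs from $K_1'$ to $K_2'$
straight through $Z_a$ and returns through $Z_{a'}$.
It meets the lift $S_a\subset Z_a$ of $S$ exactly once,
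and does so transversely.
As $\alpha$ orients $M'$, the intersection number with this loop
defines a homomorphism
\[
\pi_{2n-2}M'\lra H_{2n-2}M'\lra\Z\,,
\]
which sends $[S_a]$ to $\pm1$.
Since $2n-2\geq2$, the covering $\pi$ induces an isomorphism
$\pi_{2n-2}M'\ra\pi_{2n-2}M$, and it maps $[S_a]$ to $[S]$.
Hence $[S]$ has infinite order.
\hfill Q.E.D.

\begin{rem}
  The second summand can be replaced by any closed connected
  $(2n-1)$-manifold $T$ with a contact form and $\pi_1T\neq1$,
  cf.\ \cite[Section 2.6]{wz18}.
  Cover $T$ by a countably infinite disjoint union of copies
  of its universal cover, lift the contact form,
  and take any bijection $b$.
  The proof applies as it stands once $a\neq a'$ are chosen
  with $b(a)$ and $b(a')$ in the same copy.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
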